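# Exact Convergence Thresholds of Susceptibility Propagation on the Sherrington–Kirkpatrick Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when Susceptibility Propagation (SusP) recovers the couplings of a large Sherrington–Kirkpatrick model in zero field and at temperature $T>1$. For the update rules stated by Aurell, Ollion and Roudi, who estimated a convergence threshold $T\approx4$, we prove that the threshold is $T_1=(1-2^{-1/4})^{-1}=6.285\ldots$ and that damping does not move it. We then prove that strong damping and early stopping give vanishing reconstruction error exactly down to $T_2=\sqrt{(1+\sqrt{13})/2}=1.517\ldots$, and we compute the limiting error below $T_2$. If the coupling update is symmetrized or transposed, damped SusP converges to the true couplings for every $T>T_2$ without a stopping rule. Below $T_2$ the true solution is unstable for every damping factor.

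## 1 Introduction

Inferring interactions from observed correlations is a recurring task in statistical physics and biology, and the inverse Ising problem is its standard model. Susceptibility Propagation, introduced by Mézard and Mora [1], approaches it by updating couplings and linear-response messages together. The iteration often fails to converge, even far above any equilibrium phase transition.

Our knowledge of this failure has been numerical. On the Sherrington–Kirkpatrick (SK) model, Aurell, Ollion and Roudi [2] found a transition near $T=4$. Below it, the couplings linger near the right answer and then leave, and a stopping rule extends reconstruction to $T\approx2$. Marinari and Van Kerrebroeck [3] reached $T\approx1.7$ with very strong damping.

Later work bypassed the iteration. Building on Welling and Teh [4], Nguyen and Berg [5] and Ricci-Tersenghi [6] inverted the Bethe approximation in closed form. The relation of this formula to SusP at strong coupling was left open in [5]. A theorem of Brennecke, Schertzer, Xu and Yau [7] implies that such direct inversions are accurate for all $T>1$. Given full samples, the couplings can also be learned in the spin glass phase [8]. For *fixed* couplings, the convergence of the messages is governed by the non-backtracking operator [9]. To our knowledge, no threshold has been derived for the coupled iteration.

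In this paper we find exact large-$N$ counterparts of both thresholds of [2], with proofs on both sides of each. The first, $T_1$, comes from modes with $J_{ij}\neq J_{ji}$ and can be removed. The second, $T_2$, comes from a collision of the true fixed point with a spurious one. It lies below the temperatures reached in [2,3], and no damping makes the true solution stable beyond it. These results concern SusP itself. They do not enlarge the range of $T$ in which *some* method succeeds.

## 2 General Setting

Let $J$ be symmetric with zero diagonal and independent $\mathcal N(0,1/N)$ entries above it. The data are the correlations $\chi_{ij}=\langle\sigma_i\sigma_j\rangle$ under the weight $\exp(\beta\sum_{i<j}J_{ij}\sigma_i\sigma_j)$. Throughout,
$$\beta=1/T<1,\qquad q=\beta^2,\qquad b=1+q,\qquad W=\beta J .$$
The magnetizations vanish, and so do the Belief Propagation messages. One step of SusP with damping factor $\epsilon\in(0,1]$ is then, for $i\ne j$,
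$$
\begin{aligned}
g_{j\to i,k}&=\delta_{jk}+\sum_{l\neq i,j}v_{l\to j,k},&
C_{ij}&=\frac{\chi_{ij}-g_{i\to j,j}}{g_{j\to i,j}},\\
S&\leftarrow(1-\epsilon)S+\epsilon\,\Theta C,&
v_{j\to i,k}&\leftarrow S_{ij}\,g_{j\to i,k}.
\end{aligned}\tag{1}
$$
The matrices $S$ and $C$ have zero diagonal, and $\Theta C=(1-\theta)C+\theta C^{\mathsf T}$. Since $C$ need not be symmetric, the order of indices matters. Applied to ordered pairs, the rules printed in [2] have $\theta=1$ and those in [3] have $\theta=0$. We also treat $\theta=\frac12$, with $S$ symmetric. The error after $n$ steps is
$$\Delta_n^2=\frac2{N-1}\sum_{i<j}\big(T\operatorname{artanh}S^n_{ij}-J_{ij}\big)^2 .$$

Write $\mathbb E$ for the semicircle average on $[-2,2]$, and $\Pi f=f-\mathbb Ef$. The monic Chebyshev polynomials $U_0=1$, $U_1=x$, $U_2=x^2-1,\dots$ are orthonormal and satisfy $|U_k|\le k+1$. Their products have nonnegative Chebyshev coefficients. For $|z|\ge1$ set
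$$R_z(x)=\frac1{1-\beta x/z+q/z^2}=\sum_{k\ge0}(\beta/z)^kU_k(x),\qquad X=R_1=\frac1{b-\beta x}.$$
To define $f(J)$, extend $f$ by constants outside $[-2,2]$. Unmarked matrix norms are operator norms. The only property of the data that we use is [7, Theorem 1.1]:
$$\|\chi-X(J)\|\to0\quad\text{in probability.}\tag{2}$$

We measure states $Z=(S,v)$ in the norm (A1) of the Appendix. The next two notions are required to hold with probability tending to one.

- SusP is **stable** if it has a fixed point with $\|S-W\|=o(1)$ that attracts a ball geometrically, with radius and rate independent of $N$.
- SusP is **unstable** if there is $\delta>0$, independent of $N$, such that for Lebesgue-almost every initial state, $S^n$ does not converge to any matrix within $\delta$ of $W$.

A **quiet start** has $S=0$ and all $|v_{j\to i,k}|\le N^{-3}$.

Three propositions, proved in the Appendix, remove $N$ from the problem. The first is in the spirit of state evolution for the TAP iteration [10].

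**Proposition 1.** *Let $t_0=0$, $G_0=G_{-1}=1$, $a_n=\mathbb EG_n$, and*
$$
\begin{aligned}
t_{n+1}&=(1-\epsilon)t_n+\epsilon\,\frac{\Pi(X-G_n)+a_{n-1}t_n}{a_n},\\
G_{n+1}&=1+t_{n+1}G_n-\mathbb E[t_{n+1}t_n]\,G_{n-1}.
\end{aligned}\tag{3}
$$
*Fix $n$ with $a_0,\dots,a_{n-1}\ne0$. From a quiet start, $\|S^n-t_n(J)\|\to0$ and $\Delta_n^2\to\mathbb E(t_n-\beta x)^2/q$ in probability.*

The true solution is the fixed point $(t,G)=(\beta x,X)$. The recursion (3) does not depend on $\theta$, so it cannot decide convergence at fixed $N$. For that we need
$$
\begin{aligned}
L_zs&=\Pi(s-\gamma)-(1-1/z)\,\beta x\,\mathbb E\gamma,\\
\gamma&=R_z(x)X(y)\big(s-\beta\,\mathbb E[(y+x/z)s]\big).
\end{aligned}\tag{4}
$$
We read (4) in three ways.

- In the *product model*, $s$ is a function of independent semicircle variables $x,y$, and transposition exchanges them.
- In the *diagonal model*, $x=y$.
- On *matrices*, $x$ and $y$ are left and right multiplication by $J$, and $\mathbb E$ is replaced by the diagonal part $D$.

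Put $\zeta=(z-1+\epsilon)/\epsilon$, so that $|\zeta|\ge1$ for $|z|\ge1$. Let $\ell=1-R_z(x)X(y)$ and $\tilde\ell(x,y)=\ell(y,x)$. We call $z$ **regular** if
$$\big(\zeta-(1-\theta)\ell\big)\big(\zeta-(1-\theta)\tilde\ell\big)-\theta^2\ell\tilde\ell\ne0\quad\text{on }[-2,2]^2\tag{5}$$
and $\zeta-\Theta L_z$ is injective on mean-zero $L^2$ functions in both models.

**Proposition 2.** *There is a reference state $Z^\circ=(W,v^\circ)$ with the following property. At any state within $o(1)$ of $Z^\circ$, the Jacobian eigenvalues of (1) in $|z|\ge1$ are the points where an operator*
$$M_N(z)=\zeta-\Theta\big(L_z+o(1)\big)$$
*on $N\times N$ matrices is singular. The error term is analytic and uniformly small on $|z|\ge1$, including infinity. On any compact set of regular points, $M_N(z)^{-1}$ is bounded uniformly for large $N$.*

**Proposition 3.** *If every $|z|\ge1$ is regular, SusP is stable. If, along every sequence of states within $o(1)$ of $Z^\circ$, $M_N$ is singular somewhere in $|z|>1$ for large $N$, then SusP is unstable.*

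## 3 Convergence at High T

**Theorem 1.** *Let $T_1=(1-2^{-1/4})^{-1}$.*

*(a) For $T>T_1$, SusP is stable for all $\epsilon$ and $\theta$. Without damping ($\epsilon=1$), it converges to the stable fixed point from a quiet start, with probability tending to one.*

*(b) For $1<T<T_1$ and $\theta=1$, SusP is unstable for every $\epsilon$.*

### 3.1 Stability

Use the basis $U_k(x)U_l(y)$ in the product model and $U_k(x)$ in the diagonal model. Let $s$ be a nonconstant basis element. We claim that every coefficient of $-L_zs$ is a power series in $1/z$ with nonnegative coefficients. Note first that
$$(x-\beta/z)R_z=\sum_{k\ge1}(\beta/z)^{k-1}U_k.\tag{6}$$

Suppose $s$ has degree one. In the product model, $\gamma$ is $(x-\beta/z)R_z(x)X(y)$ or $R_z(x)(y-\beta)X(y)$. In the diagonal model,
$$\gamma=(x-\beta-\beta/z)R_zX=\frac{X-R_z}{\beta(1-1/z)}=\sum_{k,l\ge0}(\beta/z)^k\beta^lU_{k+l+1}.$$
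In each case $\mathbb E\gamma=0$ and $\gamma-s$ has nonnegative coefficients.

If $s$ has higher degree, then $\gamma=R_z(x)X(y)s$, and $\gamma-s$ again has nonnegative coefficients. The last term of $L_z$ affects only the coefficient of $x$. In $-L_zs$ this coefficient is $\mathbb E[(x-\beta/z+\beta)R_z(x)X(y)s]$, which has the required form by (6). The claim follows.

The matrix entries of $-L_z$ are therefore bounded in modulus by their values at $z=1$. By (4), those are at most the entries of multiplication by $X(x)X(y)-1$. Hence
$$\|L_z\|_{L^2}\le(1-\beta)^{-4}-1,$$
and $|\ell|$ obeys the same bound. The right side is less than one exactly when $T>T_1$. Since $\Theta$ is a contraction, every $|z|\ge1$ is then regular, and Proposition 3 applies.

### 3.2 The undamped trajectory

We show that (3) with $\epsilon=1$ converges uniformly to $(\beta x,X)$ whenever $T\ge6$. By Proposition 1 and (A5), SusP then enters the attracting ball in a bounded number of steps, which completes (a).

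Let $\xi=X-1$ and $H_n=\Pi G_n-a_{n-1}t_n$. Then (3) gives
$$a_nt_{n+1}=\xi-H_n,\qquad a_{n+1}=1+\mathbb E[t_{n+1}H_n],\qquad H_{n+1}=\Pi[t_{n+1}\Pi G_n]-c_n\Pi G_{n-1},$$
where $c_n=\mathbb E[t_{n+1}t_n]$. Put $H_*=\xi-\beta x$, $h_n=H_n-H_*$, $\alpha_n=a_n-1$ and $e_n=t_n-\beta x$. Subtracting the fixed point, we obtain
$$
\begin{aligned}
e_{n+1}&=-h_n-\alpha_nt_{n+1},\qquad \alpha_{n+1}=\mathbb E[t_{n+1}h_n+e_{n+1}H_*],\\
h_{n+1}&=\Pi\big[(e_{n+1}-H_*)h_n-t_{n+1}h_{n-1}-\alpha_nt_{n+1}\xi\big]\\
&\quad-(c_n-q)\xi-c_n(h_{n-1}-h_{n-2})\qquad(n\ge2).
\end{aligned}
$$
Write $f\preceq(A,B)$ for $\|f\|_\infty\le A$ and $\|f\|_2\le B$. For $\beta\le1/6$ we have $\xi\preceq(0.44,0.17)$ and $H_*\preceq(0.107,0.029)$. Suppose that, for some $r\le1$ and $j=n-2,n-1,n$,
$$h_j\preceq r\,(0.11,0.03),\qquad|\alpha_j|\le0.01\,r.\tag{7}$$
Then $t_n,t_{n+1}\preceq(0.45,0.2)$ and $e_n,e_{n+1}\preceq r(0.115,0.032)$. It follows that $e_{n+1}-H_*\preceq(0.23,0.061)$, $|c_n|\le0.04$ and $|c_n-q|\le0.012r$. The mean removed by $\Pi$ is at most $0.0082r$ in modulus, by Cauchy–Schwarz. Adding the terms gives
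$$h_{n+1}\preceq r\,(0.1,0.026),\qquad|\alpha_{n+1}|\le0.007\,r .$$
So $r$ shrinks by a factor $10/11$ every three steps.

Finally, (7) holds at $n=2$ with $r=1$, because $h_0=h_1=-H_*$, $h_2=\Pi[\xi H_*]+q\xi$ and $\alpha_0=\alpha_1=\alpha_2=0$.

### 3.3 Instability

The Jacobian is not normal, so an approximate eigenvector does not suffice. We use a determinant instead.

Let $\theta=1$, and suppose that along a subsequence $M_N$ is invertible throughout $|z|>1$. Then
$$f_N(z)=N^{-2}\log\det\big(M_N(z)/\zeta\big)$$
is analytic there and vanishes at infinity, and its real part is bounded above uniformly in $N$. By the Borel–Carathéodory and Montel theorems, a subsequence converges to a function $f$ analytic in $|z|>1$.

For large $|z|$, expand the logarithm in traces. Terms containing $D$ have rank $O(N)$ and bounded norm, so they contribute $o(N^2)$. The same is true of the error term in $M_N$. In the eigenbasis of $J$, the remaining operator $\Theta\ell$ exchanges each matrix entry with its transpose, with weights $\ell$ and $\tilde\ell$. Therefore
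$$-f(z)=\sum_{k\ge1}\frac{\mathbb E[(\ell\tilde\ell)^k]}{2k\,\zeta^{2k}},\tag{8}$$
with $\mathbb E$ the product average.

Both $1/\zeta$ and $-\ell$ have nonnegative expansions, so each term of (8) is a power series in $1/z$ with nonnegative coefficients. Analyticity of $f$ and Tonelli's theorem then force (8) to converge at every real $z>1$.

However, along even $k$, $\mathbb E[(\ell\tilde\ell)^k]^{1/2k}$ tends to a limit that is at least
$$|\ell(2,2)|=(1-\beta/z)^{-2}(1-\beta)^{-2}-1 .$$
For $T<T_1$ this exceeds $\zeta$ when $z$ is close to $1$, so (8) diverges. This contradiction and Proposition 3 prove (b). ∎

## 4 Stopping at Low T

The instability just found is invisible to (3), so one can stop before it develops. For $0\le\lambda<1$ define
$$\psi=(1-\lambda)(1-q\lambda),\qquad F(\lambda)=\psi(b-q\lambda)-1-\frac{q\psi^4}{1-q\lambda^2}.$$
We have $F(0)=0$ and $F(1^-)=-1$. Let $\lambda_*$ be the largest zero of $F$. In this section a star denotes evaluation at $\lambda_*$.

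**Theorem 2.** *Let $T>1$ and $T_2=\sqrt{(1+\sqrt{13})/2}$. From a quiet start and for each $\theta$, the limit*
$$\Delta(\tau)=\lim_{\epsilon\to0}\lim_{N\to\infty}\Delta_{\lfloor\tau/\epsilon\rfloor}$$
*exists for all $\tau\ge0$, the inner limit being in probability. Moreover,*
$$\lim_{\tau\to\infty}\Delta(\tau)^2=1-2\psi_*^2+\frac{\psi_*^4}{1-q\lambda_*^2}.\tag{9}$$
*For $T\ge T_2$ this is zero. For $T<T_2$ we have $\inf_\tau\Delta(\tau)>0$, so no choice of stopping time $\tau$ succeeds.*

If $t$ is frozen in (3), the equilibrium value of $G$ is $1/P$, where $P=1+\sigma^2-t$ and $\sigma^2=\mathbb Et^2$. We first solve the resulting flow on $C[-2,2]$,
$$\frac{dt}{d\tau}=\frac{\Pi(X-1/P)}{\mathbb E[1/P]},\qquad t(0)=0,\tag{10}$$
and then show that (3) follows it.

### 4.1 The fixed points

Let $P_\lambda=1/(X+\lambda/\psi)$, which decreases to zero as $\lambda\uparrow1$. Direct substitution gives $P_\lambda=\psi\,(b-\beta x)\sum_k(\beta\lambda)^kU_k$. Hence $P_\lambda=m_\lambda-t_\lambda$, with
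$$m_\lambda=\psi(b-q\lambda),\qquad t_\lambda=\beta\psi^2\sum_{k\ge1}(\beta\lambda)^{k-1}U_k,\qquad\sigma_\lambda^2=\mathbb Et_\lambda^2=\frac{q\psi^4}{1-q\lambda^2}.\tag{11}$$
Thus $F=m_\lambda-1-\sigma_\lambda^2$, and each zero of $F$ gives a fixed point of (10). The true solution is $\lambda=0$.

We have $F'(0)=-(1-q-3q^2)$, which vanishes at $T=T_2$. For $T<T_2$ it is positive, so $\lambda_*>0$. For $T\ge T_2$, use $\lambda\ge(1-\psi)/b$ to get
$$F\le(1-\psi)\big[q(1+\psi+\psi^2+\psi^3)-b-q\psi/b\big].$$
The bracket is strictly increasing in $\psi$ and equals $-(1-q-3q^2)/b\le0$ at $\psi=1$. So $\lambda_*=0$.

We also need the bound
$$\sigma_*^2\le\tfrac12.\tag{12}$$
Since $\sigma_*^2=m_*-1\le q$, we may assume $q>\frac12$. Choose $\lambda$ with $m_\lambda=\frac32$, and put $Q=q(1-\lambda)$. Then
$$\sigma_\lambda^2\le Q\psi^3=\frac{27\,Q}{8(1+Q)^3}\le\frac12 .$$
Hence $F(\lambda)\ge0$, so $\lambda_*\ge\lambda$ and $m_*\le\frac32$.

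### 4.2 Global convergence of the flow

Change time so that $\dot t=\Pi(X-1/P)$, and work on the maximal interval of existence with $P>0$.

*Comparison.* Fix a pivot $x_0\in[-2,2]$. Set $Y=P(x_0)$ and $d(x)=\operatorname{sgn}(x-x_0)\,(t(x)-t(x_0))$. Then
$$\dot d=|X(x)-X(x_0)|-\frac{d}{Y(Y\mp d)},\tag{13}$$
with the upper sign for $x>x_0$. In particular $d\ge0$, so $t$ is increasing in $x$.

The right side of (13) increases with $Y$ and strictly decreases with $d$. It vanishes at the values $Y_\lambda,d_\lambda$ computed from $P_\lambda,t_\lambda$. Comparison of scalar equations gives two facts.

- **(C1)** As long as $Y\le Y_\lambda$ has held, $d<d_\lambda$ for $x\ne x_0$.
- **(C2)** If the solution is global and $\liminf Y\ge Y_\lambda$, then $\liminf d\ge d_\lambda$.

Now take as pivot the zero $x_\lambda$ of $1+2t_\lambda$, or $x_\lambda=-2$ if there is none. This point depends continuously on $\lambda$. The function $1+2t_\lambda$ has the sign of $x-x_\lambda$, and $|1+2t_\lambda|\ge2d_\lambda$. Expanding $Y=1+\operatorname{Var}t+\mathbb E[t-t(x_\lambda)]$ about $t_\lambda$ gives the exact identity
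$$Y-Y_\lambda=-F(\lambda)+\mathbb E\big[|1+2t_\lambda|\,(d-d_\lambda)\big]+\operatorname{Var}(t-t_\lambda).\tag{14}$$

*Upper bound.* Take $\lambda=\lambda_*$. When $0\le d\le d_*$, the middle term of (14) is at most $-2\mathbb E(d-d_*)^2$, and the last is at most $\mathbb E(d-d_*)^2$. So $Y<Y_*$ initially, and (C1) rules out a first time of equality. Therefore $Y<Y_*$ and $d\le d_*$ at all times. With (12) this gives
$$\sigma^2\le\mathbb Ed_*^2\le\sigma_*^2+\tfrac14\le\tfrac34,\qquad P\le P(-2)\le P_*(-2).\tag{15}$$
By (13), $|t(x)-t(x')|\le P_*(-2)^2\,|X(x)-X(x')|$. The orbit is thus uniformly Lipschitz and has compact closure.

*Global existence.* Let $c=1+\sigma^2$ and $p=P(2)=\min P$. Since $\mathbb E[t/P]=c\,\mathbb E[1/P]-1$,
$$\dot p=1/p-(1+2c)\,\mathbb E[1/P]+O(1).$$
Cantelli's inequality gives, for small $p$,
$$\mathbb E[p/P]\le\sqrt p+\Pr(t\ge c-\sqrt p)\le\sqrt p+\frac{\sigma^2}{\sigma^2+(c-\sqrt p)^2}.$$
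For $\sigma^2\le\frac34$, the quantity $(1+2c)\sigma^2/(\sigma^2+c^2)$ is uniformly less than one. Hence $\dot p>0$ whenever $p$ is below a fixed constant. The flow is global, and the rate of the time change is bounded above and below.

*Lower bound.* Define
$$\phi(\lambda)=\liminf_{\tau\to\infty}P(x_\lambda)-P_\lambda(x_\lambda).$$
The Lipschitz bound makes $\phi$ continuous. It is positive for $\lambda$ near $1$, because then $x_\lambda=-2$ and $P(-2)\ge1$.

If $\phi(\lambda)\ge0$, then (C2), Fatou's lemma and (14) give $\phi(\lambda)\ge-F(\lambda)$. Since $F<0$ on $(\lambda_*,1)$, $\phi$ has no zero there. So $\phi(\lambda_*)\ge0$. Now (C2) and the upper bound give $d\to d_*$, and hence $t\to t_*$ uniformly.

If $\lambda_*>0$, the differences of $t_*$ are strictly smaller than those of $\beta x$. Since $d\le d_*$, the compact closure of the orbit then excludes $\beta x$.

### 4.3 The iteration follows the flow

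With $t$ frozen, $(G_n,G_{n-1})$ relaxes through the matrix
$$\Lambda(t)=\begin{pmatrix}t(x)&-\sigma^2\\1&0\end{pmatrix}.$$
Its spectral radius is below one if $\sigma^2<1$ and $|t|<1+\sigma^2$. Only the inequality $-t(-2)<1+\sigma^2$ remains to be checked.

By (15) and (C1) with pivot $-2$, the function $u=t-t(-2)$ satisfies $u\le t_*-t_*(-2)$. Let $\varphi=(6U_1-2U_2)/13$, so that $1-2\varphi=(2x-3)^2/13\ge0$. Put $\kappa=\beta\psi_*^2$ and $r=\beta\lambda_*$. By (11) and (12),
$$\kappa\le2^{-1/2},\qquad -t_*(-2)=\kappa\,\frac{2+r}{(1+r)^2}\le\kappa(2-r).$$
Using $\operatorname{Var}u\ge2\mathbb E[u\varphi]-\mathbb E\varphi^2$, we get
$$
\begin{aligned}
-t(-2)-\sigma^2&=\mathbb Eu-\operatorname{Var}u\le\mathbb E[u(1-2\varphi)]+\mathbb E\varphi^2\\
&\le\kappa\Big(2-r-\frac{12}{13}+\frac{4r}{13}\Big)+\frac{40}{169}\le\frac{14}{13\sqrt2}+\frac{40}{169}<1 .
\end{aligned}
$$
By compactness, one fixed power of $\Lambda(t)$ has norm at most $\frac14$ throughout a neighbourhood of the orbit.

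Let $\eta_n=(G_n-1/P[t_n],\,G_{n-1}-1/P[t_n])$, and let $V$ be the vector field in (10). In that neighbourhood, and for small $\eta_n$, (3) reads
$$
\begin{aligned}
t_{n+1}&=t_n+\epsilon V(t_n)+O(\epsilon\|\eta_n\|),\\
\eta_{n+1}&=\Lambda(t_n)\eta_n+O(\|t_{n+1}-t_n\|),
\end{aligned}\tag{16}
$$
with $\eta_0=0$. Since $t_n$ moves by $O(\epsilon)$ per step, products of consecutive $\Lambda(t_n)$ over blocks of the fixed length have norm at most $\frac12$. Thus $\eta_n=O(\epsilon)$.

Gronwall's inequality now gives $t_n=t(\epsilon n)+O(\epsilon)$ for $\epsilon n\le\tau$, which also keeps $t_n$ in the neighbourhood. By Proposition 1, $\Delta(\tau)^2=\mathbb E(t(\tau)-\beta x)^2/q$. Theorem 2 follows from Section 4.2 and (11). ∎

## 5 Influence of damping and of the order of indices

**Theorem 3.** *Let $\theta\in\{0,\frac12\}$.*

*(a) For $T>T_2$ there is $\epsilon_0(T)>0$, independent of $N$, such that SusP is stable for $\epsilon\le\epsilon_0$. From a quiet start it then converges to the stable fixed point, with probability tending to one.*

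*(b) For $1<T<T_2$, SusP is unstable for every $\epsilon$.*

### 5.1 Convergence above $T_2$

Put $p=X(x)X(y)$. On mean-zero functions $L_1=1-K$, where
$$Ks=\Pi\big[p\,(s-\beta\mathbb E[(x+y)s])\big].$$
We show that $\mu+K$ is invertible for $\operatorname{Re}\mu\ge0$. It is Fredholm of index zero, so injectivity suffices.

A null vector has the form $s=\omega+c/(p+\mu)$, with $\omega=\beta\mathbb E[(x+y)s]$ and $c$ constant. Together with $\mathbb Es=0$, this forces $s=0$ unless
$$h(\mu)=\mathbb E\,\frac{1+2\beta x}{p+\mu}=0.$$

For $j=1,2$ let $f=X^j$, $f_0=(b+\frac12)^{-j}$ and $h_j(\mu)=\mathbb E[(1+2\beta x)/(f+\mu)]$. Then
$$h_j(\mu)=\frac{f_0\,h_j(0)}{f_0+\mu}+\mathbb E\left[\frac{(1+2\beta x)(f-f_0)}{f}\cdot\frac{\mu}{(f+\mu)(f_0+\mu)}\right].$$
The first factor in the bracket is nonnegative, because $1+2\beta x$ and $f-f_0$ have the same sign. The second has nonnegative real part, since its reciprocal is $\mu+f+f_0+ff_0/\mu$. So $\operatorname{Re}h_j(\mu)>0$ whenever $h_j(0)>0$. Direct computation gives
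$$h_1(0)=1-q,\qquad h_2(0)=1-q-3q^2 .$$
In the diagonal model $h=h_2$. In the product model $h(\mu)=\mathbb E[X(y)^{-1}h_1(\mu/X(y))]$. Both are therefore nonzero for $T>T_2$.

On symmetric functions, $1+\mu-\Theta L_1$ equals $\mu+K$. On antisymmetric ones it is multiplication by
$$\mu+2\theta+(1-2\theta)p,\tag{17}$$
which does not vanish for $\theta\le\frac12$.

Now write $z=1+\epsilon\mu$ with $|z|\ge1$. Since $L_z$ and $\ell$ are uniformly bounded, $z$ is regular if $|\mu|$ exceeds a constant. Otherwise $L_z=L_1+O(\epsilon)$, $\ell=1-p+O(\epsilon)$ and $\operatorname{Re}\mu\ge-O(\epsilon)$. By compactness these points are also regular for small $\epsilon$. Proposition 3 gives stability.

It remains to show that (3) converges for fixed small $\epsilon$. The derivative of $V$ at $\beta x$ is $-K$, and the argument above applies equally on continuous functions. So there are equivalent norms, independent of $\epsilon$, in which $\|1-\epsilon K\|\le1-c\epsilon$ and $\|\Lambda(\beta x)\|\le1-c$ for some $c>0$. With $e_n=t_n-\beta x$, (16) gives
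$$
\begin{aligned}
\|e_{n+1}\|&\le(1-c\epsilon/2)\|e_n\|+C\epsilon\|\eta_n\|,\\
\|\eta_{n+1}\|&\le(1-c/2)\|\eta_n\|+C\epsilon\|e_n\|
\end{aligned}
$$
in a ball independent of $\epsilon$. There $\|e_n\|+\frac c{4C}\|\eta_n\|$ decays geometrically for small $\epsilon$. By Section 4 the trajectory enters this ball. Proposition 1 and (A5) complete the proof of (a).

### 5.2 Instability below $T_2$

For real $z\ge1$ we have $\ell,\tilde\ell<1\le\zeta$, so (5) holds. In the diagonal model, $\zeta-L_z$ is a perturbation of rank at most two of the positive operator $\zeta-1+\Pi R_zX\Pi$. The perturbation determinant is real and continuous in $z$, and it tends to $1$ as $z\to\infty$.

At $z=1$ we have $(\Pi p\Pi)^{-1}\Pi p=1-p^{-1}/\mathbb Ep^{-1}$, so the determinant equals $h_2(0)/\mathbb Ep^{-1}<0$. It therefore vanishes at some $z_0>1$, with a continuous null function $s$. Lemma 1(i) below then gives $M_N(z_0)s(J)=o(1)$.

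Near the real half-line, irregular points are zeros of two analytic determinants (Appendix A.3). These do not vanish for large $z$, so a small circle around $z_0$ consists of regular points. On this circle $M_N^{-1}$ is uniformly bounded.

If $M_N$ were invertible inside the circle, the maximum principle would bound $M_N(z_0)^{-1}$, a contradiction. Proposition 3 proves (b). ∎

## 6 Discussion

The two thresholds have different causes. For $\theta=1$, the factor (17) vanishes at $\mu=0$ when $X(x)X(y)=2$. This antisymmetric mode gives $T_1$. At $T_2$, two fixed points of (10) cross. The spurious one reproduces $\chi$ only up to a multiple of the identity, which SusP cannot detect because it never uses $\chi_{ii}$. Diagonal consistency conditions of the kind studied in [11,12] are a natural way to try to pass $T_2$.

Our results establish a plateau like the one observed in [2]. Take $\theta=1$, and either $6\le T<T_1$ without damping or $T_2<T<T_1$ with strong damping. Then $\lim_n\lim_N\Delta_n=0$, although SusP is unstable at fixed $N$.

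They also bear on the question raised in [5]. For $1<T<T_2$ the closed-form Bethe couplings are accurate, yet from almost every initial state SusP does not converge to them.

The comparison with the measured thresholds is heuristic, as we have run no simulations and do not know which index convention was implemented in [2]. In small systems the leading eigenvalues of $J$ lie well below $2$, and $X(x)^2=2$ at $x\approx1.4$ corresponds to $T\approx4$. The value $1.7$ found in [3], whose rules have $\theta=0$, is consistent with Theorem 3.

We have not treated nonzero fields, $T\le1$, or the best stopping threshold at moderate damping.

## Appendix A: The Large-N Reduction

### A.1 Functions of the coupling matrix

Write $\circ$ for the entrywise product and $\|\cdot\|_{\max}$ for the largest modulus of an entry.

**Lemma 1.** *For continuous $f,g$, the following hold in probability.*

*(i) $\|f(J)-(\mathbb Ef)I\|_{\max}\to0$.*

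*(ii) $\|f(J)\circ g(J)-\mathbb Ef\,\mathbb Eg\,I-\operatorname{Cov}(f,g)\mathbf 1\mathbf 1^{\mathsf T}/N\|\to0$.*

*(iii) Uniformly over vectors $w$,*
$$\|(f(J)\circ g(J)-\mathbb Ef\,\mathbb Eg\,I)w\|_\infty\le o(1)\|w\|_\infty+C\|f\|_\infty\|g\|_\infty N^{-1/2}\|w\|_2 .$$

*Proof.* Adding a Gaussian diagonal makes $J$ a GOE matrix and changes $f(J)$ by $o(1)$ in norm. The $\ell^2$ and $\ell^\infty$ operator norms of $A\circ B$ are at most $\|A\|\|B\|$. We may therefore assume that $J$ is orthogonally invariant.

The diagonal entries of $f(J)$ converge uniformly to $\mathbb Ef$, by the semicircle law and concentration on the sphere. The off-diagonal part of each row is rotation invariant, with length at most $\|f\|_\infty$. Concentration of the $\ell^4$ norm on the sphere gives
$$\max_i\sum_{k\ne i}f(J)_{ik}^4\le C\|f\|_\infty^4/N$$
with probability tending to one. This proves (i), and (iii) follows by Cauchy–Schwarz.

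For (ii), let $Q_{ik}=f(J)_{ik}g(J)_{ik}-\operatorname{Cov}(f,g)/N$ for $i\ne k$, and $Q_{ii}=0$. On the event above, all $N|(Q^2)_{ij}|$ are bounded. Since $\|Q\|^4\le\sum_{ij}(Q^2)_{ij}^2$, exchangeability reduces (ii) to $N(Q^2)_{12}\to0$ in probability.

Rows $1$ and $2$ of $f(J)$ and $g(J)$, restricted to $k\ge3$, form four jointly rotation-invariant vectors. By (i), their Gram matrix converges and has no cross terms between the two rows in the limit. Represent their orientation by orthonormalized Gaussian vectors. The law of large numbers then shows that $N(Q^2)_{12}$ tends to the mean of a product of two independent centred variables, which is zero. ∎

All remaining arguments are deterministic. They apply to any sequence of instances satisfying (2), $\|J\|\to2$ and Lemma 1. A diagonal argument over polynomials $f,g$ gives the statements in probability.

### A.2 Proof of Proposition 1

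For a message array $v$, define
$$(\Sigma v)_{ik}=\sum_jv_{j\to i,k},\qquad(Av)_{ij}=v_{j\to i,j},\qquad(Bv)_{ij}=v_{i\to j,j}.$$
Let $|v|$ be the operator norm of $v$ as a matrix with row index $j\to i$ and column index $k$. Our norm is
$$\|Z\|=\|S\|+\|v\|,\qquad\|v\|=\|\Sigma v\|+\|Av\|+|v|.\tag{A1}$$
Set $(S\star G)_{j\to i,k}=S_{ij}G_{jk}$ and $(S\diamond v)_{j\to i,k}=S_{ij}v_{i\to j,k}$. With $G=I+\Sigma v$, the rules (1) become
$$C_{ij}=\frac{(\chi-G+Av)_{ij}}{G_{jj}-(Bv)_{ij}},\qquad v\leftarrow S\star G-S\diamond v.\tag{A2}$$
Direct substitution gives
$$
\begin{aligned}
\Sigma(S\star G)&=SG,& A(S\star G)&=S\,D(G),\\
B(S\star G)&=S^{\mathsf T}\circ G,&\Sigma\big(S\diamond(S'\star G)\big)&=D(SS')\,G.
\end{aligned}\tag{A3}
$$
Let $\operatorname{col}(\cdot)$ be the largest Euclidean norm of a column. Cauchy–Schwarz gives $\|M\circ M'\|\le\|M\|\operatorname{col}(M')$, together with
$$
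\begin{gathered}
\operatorname{col}(Bv)\le|v|,\qquad\|S\star G\|\le3\|S\|\|G\|,\qquad\|S\diamond v\|\le3\|S\|\,|v|,\\
|S\diamond v|\le\|S\|_{\max}|v|,\qquad|S\diamond(S'\star G)|\le\|S\|\|S'\|_{\max}\|G\|.
\end{gathered}\tag{A4}
$$
For bounded $S$ and $G$, we also have $\operatorname{col}(S^{\mathsf T}\circ G)=o(1)$ if the off-diagonal entries of either matrix are uniformly $o(1)$.

Expand the denominator in (A2) as a geometric series of entrywise products. This shows that the SusP map $\Phi$ is analytic on bounded sets where $\|D(G)-I\|$ and $\operatorname{col}(Bv)$ are at most $\frac14$. Its first two derivatives are bounded there uniformly in $N$.

Assume inductively that $S^m=t_m(J)+o(1)$, $G^m=G_m(J)+o(1)$ and $\|v^m\|=O(1)$ for $m\le n$. The $t_m$ have mean zero, so $\|S^m\|_{\max}=o(1)$ by Lemma 1(i). Then (A3) and (A4) give $Av^n=a_{n-1}S^n+o(1)$ and $\operatorname{col}(Bv^n)=o(1)$. Inserting these in (A2) yields the first line of (3).

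By (A4), two successive $\diamond$ products are negligible. Hence
$$v^{n+1}=S^{n+1}\star G^n-S^{n+1}\diamond(S^n\star G^{n-1})+o(1).\tag{A5}$$
Applying $\Sigma$ yields the second line of (3). A quiet start has $\|v^0\|=o(1)$, which begins the induction. The limit of $\Delta_n$ follows from the semicircle law and $\|S^n\|_{\max}\to0$. ∎

### A.3 Proof of Proposition 2

Write $X$ for $X(J)$, and define
$$v^\circ=W\star X-W\diamond(W\star X).$$
The calculation above gives $\Phi(Z^\circ)=Z^\circ+o(1)$.

Let $\mathcal Nu=W\diamond u$ and $\mathcal Bu=W\star\Sigma u-\mathcal Nu$. Up to $o(1)$, the message part of the eigenvalue equation for a perturbation $(s,u)$ is
$$(1-\mathcal B/z)u=f,\qquad f=s\star X-s\diamond v^\circ .$$
Since $\mathcal N^2=o(1)$, for any source $f$ this is equivalent to
$$u=(1-\mathcal N/z+o(1))\,(f+z^{-1}W\star\gamma),\qquad\gamma=\Sigma u .$$
Applying $\Sigma$ gives
$$(1-W/z+q/z^2+o(1))\,\gamma=\Sigma(1-\mathcal N/z+o(1))f.$$
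So $1-\mathcal B/z$ has a uniformly bounded inverse on $|z|\ge1$.

For our particular source, (A3) and (A4) give, up to $o(\|s\|)$,
$$\gamma=R_z(J)\big(s-D(sW+Ws/z)\big)X,\qquad Au=s+z^{-1}WD(\gamma),\qquad\operatorname{col}(Bu)=0 .$$
By (A2), the variation of $C$ is
$$-\gamma+D(\gamma)+Au-WD(\gamma)=L_zs+o(\|s\|).$$
Eliminating $u$ therefore leaves the Schur complement $\epsilon M_N(z)$. Since $L_z$ takes values in zero-diagonal matrices and $\zeta\neq0$, extending $M_N$ to all matrices adds no singular points.

It remains to solve $(\zeta-\Theta L_z)s=r$ at a regular point. The difference $L_zs-\ell s$ depends only on the three diagonal matrices $D(s)$, $D(sW+Ws/z)$ and $D(\gamma)$. Collect them in a vector $w\in\mathbb C^{3N}$.

Condition (5) says that $\zeta-\Theta\ell$, viewed as a $2\times2$ matrix acting on $(s,s^{\mathsf T})$, is invertible on the square. Its inverse is analytic in $(x,y)$, so it has a geometrically convergent double Chebyshev series. It therefore acts boundedly on matrices, and we can solve for $s$ in terms of $r$ and $w$.

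Substituting into the definition of $w$ gives a system $\mathcal Mw=r'$ with $\|r'\|_\infty\le C\|r\|$. Each of its nine blocks is an absolutely convergent sum of matrices $f(J)\circ g(J)$.

The same elimination in the product and diagonal models gives $3\times3$ matrices $\mathcal M_\otimes(z)$ and $\mathcal M_=(z)$. They are analytic where (5) holds, and there $z$ is regular exactly when both are invertible.

By Lemma 1(ii), up to $o(1)$, $\mathcal M$ acts as $\mathcal M_=$ on constant vectors and as $\mathcal M_\otimes$ on their orthogonal complement. Hence $\mathcal M$ is invertible and $\|w\|_2\le C\sqrt N\|r\|$. Lemma 1(iii) now gives
$$\|\mathcal M_\otimes w\|_\infty\le C\|r\|+o(1)\|w\|_\infty .$$
So $\|w\|_\infty$ and $\|s\|$ are $O(\|r\|)$. All bounds are uniform on compact sets of regular points, and they survive the $o(1)$ perturbation. ∎

### A.4 Proof of Proposition 3

*Stability.* If all $|z|\ge1$ are regular, the resolvent of $\Phi'(Z^\circ)$ is uniformly bounded there, and hence also on $|z|\ge1-c$ for some $c>0$. Cauchy's formula gives $\|\Phi'(Z^\circ)^n\|\le C(1-c)^n$.

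So $\Phi'(Z^\circ)$ is a strict contraction in a uniformly equivalent norm. Since $\Phi''$ is bounded and $\Phi(Z^\circ)=Z^\circ+o(1)$, the map $\Phi$ contracts a ball of fixed radius. Its fixed point lies within $o(1)$ of $Z^\circ$.

*Instability.* By a diagonal argument, the hypothesis gives a ball of fixed radius about $Z^\circ$ on which $\Phi'$ always has an eigenvalue outside the unit disc.

Suppose $S^n$ converges to a matrix within $\delta$ of $W$. The messages obey an affine recursion whose limiting linear part is $\mathcal B+O(\delta)$. For small $\delta$ this has spectral radius below one, so they converge to within $O(\delta)+o(1)$ of $v^\circ$. The orbit thus tends to a linearly unstable fixed point.

We finish with the standard null-set argument, as used in [13]. By the centre-stable manifold theorem [14], the orbits that remain near such a fixed point lie in a null set. Countably many of these neighbourhoods cover all the fixed points in question. It therefore suffices that $\Phi$ pulls null sets back to null sets. For a rational map, this holds if the Jacobian determinant is not identically zero.

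For $N\ge3$, the map $v\mapsto g$ is an affine bijection. If $\epsilon<1$, the map $\Phi$ has a rational inverse: the new $v$ and $S$ determine the old $g$, and then the old $S$.

If $\epsilon=1$, the old $S$ plays no role, so we apply the argument to the map on $v$ alone. It has the same nonzero eigenvalues. The step $g\mapsto v$ preserves the direction of each vector $g_{j\to i,\cdot}$. At fixed directions it acts separately on each pair of amplitudes $(g_{j\to i,j},\,g_{i\to j,i})$.

Where all amplitudes are $1$ and all $g_{i\to j,j}=\rho$, this $2\times2$ Jacobian has eigenvalues $-\rho$ and $2\theta\chi_{ij}+(1-4\theta)\rho$. Both are nonzero for generic $\rho$. ∎
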